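\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{Bound States at Neumann Corners:\\ Many Particles and the Right-Angle Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ interacting quantum particles confined by Neumann walls to a convex polyhedral cone. If no dihedral angle exceeds $\pi/2$, the system has an isolated ground state at the corner precisely when it is stable against dissociation, and each wall then strictly lowers the energy. This applies to all bound pairs, for which the discrete spectrum is also finite, and to neutral atoms and positive ions. The angle $\pi/2$ is optimal. For every obtuse wedge and all masses, we construct a smooth, radial, nonpositive potential of compact support for which a pair binds to each wall but not to the corner. These results extend those of Roos and Seiringer for two particles in an orthant.
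\end{abstract}

\section{Introduction and Main Results}

A Neumann wall cannot trap a single quantum particle, but it does trap a bound pair. We ask which corners formed by such walls attract every pair, and what happens for larger clusters. The answer to the first question is that the angles between the walls must be at most $\pi/2$. For larger clusters, the only further obstruction is that the walls may break the cluster apart.

On the half-line, binding was shown by Linde \cite{L} for the harmonic interaction and by Kerner and M\"uhlenbruch \cite{KM} for a hard-wall interaction. Egger, Kerner and Pankrashkin \cite{EKP} treated general potentials, including antisymmetric wave functions, and proved that the discrete spectrum is finite. The work closest to ours is that of Roos and Seiringer \cite{RS}, on two particles in $(0,\infty)^k\times\R^{d-k}$. They show that each of the $k$ orthogonal walls strictly lowers the ground state energy, and that there are finitely many eigenvalues below the essential spectrum. We are not aware of results for other angles or more particles. For the related magnetic Neumann Laplacian, Kachmar and Sundqvist \cite{KS} recently proved that \emph{every} convex sector has a bound state. The analogue for pairs turns out to be false, even for radial potentials.

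Let $\nu_1,\dots,\nu_k\in\R^d$ be linearly independent unit vectors. For $I\subset\{1,\dots,k\}$ put
\[
\Omega_I=\{x\in\R^d:\nu_j\cdot x>0\ \text{for } j\in I\},\qquad
L_I=\{x\in\R^d:\nu_j\cdot x=0\ \text{for } j\in I\}.
\]
The dihedral angle $\theta_{jl}$ between two walls is given by $\cos\theta_{jl}=-\nu_j\cdot\nu_l$. We call the walls \emph{non-obtuse} if $\nu_j\cdot\nu_l\le0$ for all $j\ne l$. Every convex polyhedral cone without obtuse dihedral angles has linearly independent normals \cite{C}, so all such cones are covered.

Consider $N\ge2$ particles with masses $m_i>0$, total mass $M$ and positions $X=(x_1,\dots,x_N)\in\Omega_I^N$. Their Hamiltonian is
\begin{equation}\label{eq:H}
-\sum_{i=1}^N\frac1{2m_i}\Delta_{x_i}+V(X),\qquad V(X)=\sum_{i<i'}V_{ii'}(x_i-x_{i'}).
\end{equation}
We give $\R^{dN}$ the scalar product $\sum_i2m_i\,x_i\cdot y_i$, so that the kinetic energy density is $|\nabla\psi|^2$. For $v\in\R^d$ write $\hat v=(v,\dots,v)$. The center of mass moves freely along $L_I$. We remove this motion by passing to $Q_I=\Omega_I^N\cap\hat L_I^\perp$, and define $H_I$ in $L^2(Q_I)$ by the form
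\[
h_I[\psi]=\int_{Q_I}\bigl(|\nabla\psi|^2+V|\psi|^2\bigr),\qquad
D[h_I]=\Bigl\{\psi\in H^1(Q_I):\int V_+|\psi|^2<\infty\Bigr\}.
\]

\begin{assumption}\label{ass}
The potentials are real, $(V_{ii'})_+\in L^1_{\rm loc}(\R^d)$ and $(V_{ii'})_-\in L^p(\R^d)+L^\infty(\R^d)$. Here $p=1$ if $d=1$, $p>1$ if $d=2$, and $p\ge d/2$ if $d\ge3$.
\end{assumption}

\begin{remark}
Spin and statistics are allowed. One may fix a group of permutations of the particles that preserves the masses and $V$, together with a finite-dimensional unitary representation of it, and restrict $H_I$ to equivariant functions. All constructions in Sections \ref{sec:main} and \ref{sec:fin} respect this restriction.
\end{remark}

Three energies enter our results. Let
\[
E_I=\inf\sigma(H_I),\qquad \Lambda_I=\min_{j\in I}E_{I\setminus\{j\}}\quad(\Lambda_\emptyset=\infty).
\]
With $\diam X=\max_{i,i'}|x_i-x_{i'}|$, the \emph{dissociation threshold} is
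\[
\Sigma_I=\lim_{R\to\infty}\inf\bigl\{h_I[\psi]:\|\psi\|=1,\ \psi=0\text{ where }\diam X<R\bigr\}\in\R\cup\{\infty\}.
\]
Our first result is a necessary and sufficient condition for binding at the corner.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let the walls be non-obtuse. For every $I$,
\[
\inf\ess(H_I)=\min\{\Lambda_I,\Sigma_I\},\qquad [\Lambda_I,\infty)\subset\ess(H_I).
\]
The energy $E_I$ is a discrete eigenvalue of $H_I$ if and only if $E_I<\Sigma_I$. In this case $E_I<E_J$ for all $J\subsetneq I$.
\end{theorem}

The second result concerns the number of bound states.

\begin{theorem}\label{thm:fin}
In the setting of Theorem \ref{thm:main}, assume $\Lambda_I<\Sigma_I$. Then $\ess(H_I)=[\Lambda_I,\infty)$, and the discrete spectrum of $H_I$ is nonempty and finite.
\end{theorem}

\begin{corollary}\label{cor}
Let the walls be non-obtuse. In each of the following cases, $E_I$ is a discrete eigenvalue for every $I$, and $E_I<E_J$ whenever $J\subsetneq I$.
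\begin{enumerate}
\item[(a)] Pairs: $N=2$, Assumption \ref{ass} holds, $\liminf_{|y|\to\infty}V_{12}(y)\ge0$ and $E_\emptyset<0$. Here the conclusions of Theorem \ref{thm:fin} also hold for every $I\neq\emptyset$.
\item[(b)] Atoms and ions: $d=3$, and the system consists of a nucleus of finite mass and charge $Z$ and of $n$ fermionic electrons, $1\le n<Z+1$, with Coulomb interactions.
\end{enumerate}
\end{corollary}

Part (a) holds because $\Sigma_I\ge0>E_\emptyset\ge\Lambda_I$, see \eqref{eq:mono}. For orthogonal walls it contains both main theorems of \cite{RS}. Part (b) is proved in Appendix \ref{app:atoms}. Our third result shows that the angle condition cannot be relaxed.

\begin{theorem}\label{thm:obtuse}
Let $d\ge2$, $k=2$ and $\theta=\theta_{12}\in(\pi/2,\pi)$, and consider two distinguishable particles of arbitrary masses. Let $U\in C_c^\infty((-1,1))$ with $U\le0$, $U\not\equiv0$, and put
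\[
V_{12}(y)=U(|y|-\ell).
\]
For all sufficiently large $\ell$,
\[
E_{\{1,2\}}=E_{\{1\}}=E_{\{2\}}<E_\emptyset<0,\qquad \sigma(H_{\{1,2\}})=[E_{\{1\}},\infty),
\]
and $H_{\{1,2\}}$ has no ground state.
\end{theorem}

Thus \emph{the conclusion of Corollary \ref{cor}(a) holds for all pair potentials if and only if no dihedral angle is obtuse}. The potential in Theorem \ref{thm:obtuse} describes a long, rigid molecule. It gains most energy by standing perpendicular to a wall, and in an obtuse wedge no position involving both walls is as favorable.

\begin{remark}
For $N\ge3$, binding in free space does not imply binding at a wall; see Appendix \ref{app:three}. The condition $E_I<\Sigma_I$ therefore cannot be replaced by $E_\emptyset<\Sigma_\emptyset$. We do not decide whether obtuse wedges bind for narrower classes of potentials, such as increasing functions of $|y|$.
\end{remark}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:fin} in Section \ref{sec:fin}, and Theorem \ref{thm:obtuse} in Section \ref{sec:obtuse}. The Appendix treats the two many-particle examples.

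\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first collect some elementary facts. Functions in $H^1(\Omega_I)$ extend to $\R^d$ by a linear change of variables and reflections. The Sobolev inequality, applied in one particle variable at a time, then shows that $V_-$ is infinitesimally form bounded. Hence $h_I$ is closed and bounded from below, and functions of bounded support are dense in $D[h_I]$.

The operator \eqref{eq:H} on $\Omega_I^N$ is the sum of $H_I$ and the Laplacian on $\hat L_I$. A lower bound by an $\hat L_I$-invariant function therefore holds for one of these operators if and only if it holds for the other. In particular, $E_I$ and $\Sigma_I$ can be computed on $\Omega_I^N$.

Fix $I$, and let $(e_j)_{j\in I}$ be the basis of $L_I^\perp$ with $\nu_l\cdot e_j=\delta_{jl}$. If $J\subset I$, a function of bounded support on $\Omega_J^N$ can be translated along $\sum_{j\in I\setminus J}\hat e_j$ until it no longer meets the walls in $I\setminus J$. Thus
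\begin{equation}\label{eq:mono}
E_I\le E_J,\qquad \Sigma_I\le\Sigma_J\qquad(J\subset I).
\end{equation}

The distance of the configuration from wall $j$ is the Lipschitz function
\[
t_j(X)=\min_i\,\nu_j\cdot x_i .
\]
We write $t=(t_j)_{j\in I}$. We say that $\psi$ \emph{avoids} wall $j$ if it vanishes on $\{t_j<\delta\}$ for some $\delta>0$. Extension by zero gives
\begin{equation}\label{eq:avoid}
h_I[\psi]\ge E_J\|\psi\|^2\qquad\text{if $\psi$ avoids all walls in }I\setminus J.
\end{equation}
For $J=I\setminus\{j\}$ we have, with an orthogonal sum,
\begin{equation}\label{eq:prod}
Q_I=\{X\in Q_J\oplus\R\hat e_j:\ t_j(X)>0\},\qquad t_j(X+s\hat e_j)=t_j(X)+s .
\end{equation}
Finally, we often use the IMS formula $h[\psi]=\sum_\alpha h[\chi_\alpha\psi]-\int\sum_\alpha|\nabla\chi_\alpha|^2|\psi|^2$, valid for real Lipschitz functions with $\sum_\alpha\chi_\alpha^2=1$.

The theorem rests on two propositions. Only the second involves the angles.

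\begin{proposition}\label{prop:ess}
We have $\inf\ess(H_I)=\min\{\Lambda_I,\Sigma_I\}$ and $[\Lambda_I,\infty)\subset\ess(H_I)$.
\end{proposition}

\begin{proposition}\label{prop:strict}
Let $j\in I$ and $J=I\setminus\{j\}$, and assume $\nu_j\cdot\nu_l\le0$ for all $l\in J$. If $E_J$ is an eigenvalue of $H_J$, then $E_I<E_J$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ess}, $E_I$ is a discrete eigenvalue if and only if $E_I<\min\{\Lambda_I,\Sigma_I\}$. In view of \eqref{eq:mono}, it suffices to show that $E_I<\Sigma_I$ implies $E_I<\Lambda_I$. We use induction on $|I|$, the case $I=\emptyset$ being trivial. If the implication fails, then $E_I=E_J$ for some $J=I\setminus\{j\}$, and so $E_J<\Sigma_I\le\Sigma_J$. By induction $E_J$ is an eigenvalue. Proposition \ref{prop:strict} now gives $E_I<E_J$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ess}}

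Let $J=I\setminus\{j\}$, and let $h$ be the energy form on $Q_J\oplus\R\hat e_j$. By separation of variables its operator has spectrum $[E_J,\infty)$. For $\lambda\ge E_J$ there are thus normalized $\psi_n$ of bounded support with $(h-\lambda)[\,\cdot\,,\psi_n]\to0$ in the dual of the form domain. Translate them along $\hat e_j$ into $\{t_j>2\}$. Let $\eta$ be a smooth function with $\eta=0$ on $(-\infty,\frac12)$ and $\eta=1$ on $(1,\infty)$. Then
\[
(h_I-\lambda)[\varphi,\psi_n]=(h-\lambda)[\eta(t_j)\varphi,\psi_n]\to0
\]
uniformly for $\varphi$ in the unit ball of $D[h_I]$. Hence $\lambda\in\sigma(H_I)$. Since an interval has no isolated points, $[\Lambda_I,\infty)\subset\ess(H_I)$.

Normalized functions supported in $\{\diam X\ge R\}$ tend weakly to zero as $R\to\infty$, so $\inf\ess(H_I)\le\Sigma_I$. Conversely, by \eqref{eq:mono}, every $\lambda<\min\{\Lambda_I,\Sigma_I\}$ satisfies the hypotheses of Proposition \ref{prop:fin} below, whose proof uses only the elementary facts above. Hence there is no essential spectrum below such $\lambda$. \qed

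\subsection{Proof of Proposition \ref{prop:strict}}

As in \cite{L,RS}, we multiply a ground state of $H_J$ by a decaying exponential. We take the exponent proportional to $t_j$, rather than to the center of mass. When the first-order gain vanishes, which can happen for fermions, we use the perturbation argument of Goldstone and Jaffe \cite{GJ}.

By \eqref{eq:prod}, we can use $(\xi,t_j)\in Q_J\times(0,\infty)$ as coordinates on $Q_I$. The Jacobian is constant and we drop it. Regard functions on $Q_J$ as $\hat L_J$-invariant functions of $X$, and put $D\varphi=\nabla t_j\cdot\nabla\varphi$, which is again a function on $Q_J$. Let $\psi$ be a normalized ground state of $H_J$, and let $q=h_I-E_J$. For $\varphi\in D[h_J]$ and $\gamma,\gamma'>0$, the eigenvalue equation gives
\begin{equation}\label{eq:bil}
q[e^{-\gamma't_j}\varphi,e^{-\gamma t_j}\psi]
=\frac{-\gamma'\langle\varphi,D\psi\rangle-\gamma\langle D\varphi,\psi\rangle+\gamma\gamma'\langle\varphi,|\nabla t_j|^2\psi\rangle}{\gamma+\gamma'} .
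\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\kappa:=\re\langle\psi,D\psi\rangle\ge0\qquad\text{and}\qquad D\psi\ne0 .
\end{equation}

Up to a null set, $Q_J$ is the disjoint union of the convex sets
\[
\Gamma_i=\{X\in Q_J:\nu_j\cdot x_i<\nu_j\cdot x_{i'}\text{ for all }i'\neq i\}.
\]
On $\Gamma_i$, the vector $\nabla t_j$ has $i$th component $\nu_j/(2m_i)$, and its other components vanish. Let $n_i$ be its orthogonal projection onto $\hat L_J^\perp$. Then $n_i\ne0$ because $N\ge2$, and $D=\partial_{n_i}$ on $\Gamma_i$.

Moving particle $i$ in the direction $-\nu_j$ decreases $\nu_j\cdot x_i$. By the angle condition it does not decrease $\nu_l\cdot x_i$ for any $l\in J$. Hence $\Gamma_i-sn_i\subset\Gamma_i$ for $s>0$, and $\Gamma_i$ is a union of half-lines $\{X+sn_i:s<0\}$. On almost every one of them $\psi$ is in $H^1$, and $\int_{-\infty}^0\partial_s|\psi|^2\,ds$ is the value of $|\psi|^2$ at the endpoint. This proves $\kappa\ge0$. If $D\psi=0$, then $\psi$ is constant on these half-lines and hence zero. This proves \eqref{eq:claim}.

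Let $m=\min_im_i$. Since $|\nabla t_j|^2\le1/(2m)$, equation \eqref{eq:bil} yields
\begin{equation}\label{eq:trial}
q[e^{-\gamma t_j}\psi]\le-\kappa+\frac{\gamma}{4m},\qquad \|e^{-\gamma t_j}\psi\|^2=\frac1{2\gamma}.
\end{equation}
If $\kappa>0$, the choice $\gamma=2m\kappa$ gives
\begin{equation}\label{eq:gain}
E_I\le E_J-2m\kappa^2<E_J .
\end{equation}
Now let $\kappa=0$ and suppose that $q\ge0$. By \eqref{eq:trial} and the Schwarz inequality for $q$, the left side of \eqref{eq:bil} tends to zero as $\gamma\to0$ with $\gamma'=1$. The right side tends to $-\langle\varphi,D\psi\rangle$. Since $D[h_J]$ is dense, $D\psi=0$, contradicting \eqref{eq:claim}. \qed

\begin{remark}
For a pair in an orthant, $\kappa=\mathcal J/(4\mu)$, where $\mu$ is the reduced mass and $\mathcal J=\int\delta(\nu_j\cdot(x_1-x_2))|\psi|^2$. The gain in \eqref{eq:gain} then exceeds the one in \cite[Proposition 2.2]{RS} by the factor $1+\max\{m_1,m_2\}/M\ge3/2$.
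\end{remark}

\section{Finiteness of the Discrete Spectrum}\label{sec:fin}

The following statement holds for arbitrary angles.

\begin{proposition}\label{prop:fin}
Let $\lambda<\Sigma_I$, $\lambda\le\Lambda_I$, and $\lambda<E_{I\setminus\{j,l\}}$ for all distinct $j,l\in I$. Then the spectral subspace of $H_I$ for $(-\infty,\lambda)$ is finite-dimensional.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
By Theorem \ref{thm:main} and $E_I\le\Lambda_I<\Sigma_I$, only the finiteness remains to be shown. Suppose that $E_J\le\Lambda_I$ for some $J=I\setminus\{j,l\}$ with $j\neq l$. Then $E_J<\Sigma_J$ by \eqref{eq:mono}, so $E_J$ is an eigenvalue. Proposition \ref{prop:strict} gives $E_{I\setminus\{j\}}<E_J\le\Lambda_I$, contrary to the definition of $\Lambda_I$. Hence Proposition \ref{prop:fin} applies with $\lambda=\Lambda_I$.
\end{proof}

To prove Proposition \ref{prop:fin} we absorb localization errors by Hardy's inequality, in the spirit of Vugalter and Zhislin \cite{VZ}. Unlike \cite{EKP,RS}, we use no decay estimates for eigenfunctions. As a result the constants in the next lemma do not depend on $V$, which is essential in Section \ref{sec:obtuse}. Put $\rho=(1+|t|^2)^{-1}$.

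\begin{lemma}\label{lem:hardy}
Let $I\neq\emptyset$ and $g>0$. There are $c_0>0$ and $R_0\ge1$, depending only on $g$, the masses and the walls, with the following property. If $\lambda\le\Lambda_I$ and $\lambda+g\le E_{I\setminus\{j,l\}}$ for all distinct $j,l\in I$, then
\[
h_I[\psi]-\lambda\|\psi\|^2\ge c_0\int\rho|\psi|^2
\]
for all $\psi\in D[h_I]$ that vanish on $\{|t|<R_0\}$.
\end{lemma}

\begin{proof}
Write $q=h_I-\lambda$. The constants $C$ below depend only on the masses and the walls. If $\varphi$ avoids wall $j$, then separation of variables in \eqref{eq:prod} and the one-dimensional Hardy inequality give
\begin{equation}\label{eq:h1}
q[\varphi]\ge\frac{\|\partial_{\hat e_j}\varphi\|^2}{|\hat e_j|^2}\ge\frac1{4|\hat e_j|^2}\int\frac{|\varphi|^2}{t_j^2}\ge\frac1C\int\frac{|\varphi|^2}{|t|^2}.
\end{equation}

Let $\delta=1/(2\sqrt k)$, and let $\eta$ be smooth with $\eta(s)=0$ for $s\le\delta$ and $\eta(s)>0$ for $s>\delta$. Define
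\[
\chi_j=\eta(t_j/|t|)\Bigl(\sum_{l\in I}\eta(t_l/|t|)^2\Bigr)^{-1/2},\qquad \varphi_j=\chi_j\psi .
\]
Then $\varphi_j$ avoids wall $j$. The gradients of the $\chi_j$ are bounded by $C/|t|$, and they vanish unless at least two components of $t$ exceed $\delta|t|$. The IMS formula gives
\begin{equation}\label{eq:h2}
q[\psi]\ge\sum_jq[\varphi_j]-C\sum_{j}\sum_{l\ne j}\int_{\{t_l>\delta|t|\}}\frac{|\varphi_j|^2}{|t|^2}.
\end{equation}

Fix $j\ne l$. Choose a smooth $\tilde\eta:\R\to[0,1]$ that vanishes below $\delta/2$ and equals $1$ above $\delta$, and let $\zeta=R_0|t|^{-1}\tilde\eta(t_l/|t|)$. On $\{|t|\ge R_0\}$ we have $0\le\zeta\le1$ and $|\nabla\zeta|\le C/|t|$. The function $\varphi_j\cos\zeta$ avoids wall $j$, and $\varphi_j\sin\zeta$ avoids both $j$ and $l$. By \eqref{eq:avoid} and the IMS formula,
\[
q[\varphi_j]\ge g\|\varphi_j\sin\zeta\|^2-C\int\frac{|\varphi_j|^2}{|t|^2}.
\]
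Using $\sin\zeta\ge\zeta/2$ and \eqref{eq:h1}, we obtain
\[
\int_{\{t_l>\delta|t|\}}\frac{|\varphi_j|^2}{|t|^2}\le\frac{C}{gR_0^2}\,q[\varphi_j].
\]
For large $R_0$, the right side of \eqref{eq:h2} is therefore at least $\frac12\sum_jq[\varphi_j]$. Another application of \eqref{eq:h1} completes the proof.
\end{proof}

We also need a logarithmic partition of unity. Given $\varepsilon>0$, there are $R_1>R_0$ and Lipschitz functions $\chi_0,\chi_1$ of $|t|$ with $\chi_0^2+\chi_1^2=1$ and
\begin{equation}\label{eq:log}
\chi_1=0\text{ for }|t|\le R_0,\qquad\chi_0=0\text{ for }|t|\ge R_1,\qquad|\nabla\chi_0|^2+|\nabla\chi_1|^2\le\varepsilon\rho .
\end{equation}
Indeed, take the cosine and sine of $\min\{\pi/2,\varepsilon'\log_+(|t|/R_0)\}$ with $\varepsilon'$ small.

\begin{proof}[Proof of Proposition \ref{prop:fin}]
Let $q=h_I-\lambda$, and choose $0<\varepsilon\le c_0$ with $\lambda+2\varepsilon<\Sigma_I$. Lemma \ref{lem:hardy} and \eqref{eq:log} give
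\[
q[\psi]\ge q[\chi_0\psi]-\varepsilon\|\chi_0\psi\|^2 .
\]
For $I=\emptyset$ this holds trivially with $\chi_0=1$. Next localize into $\{\diam X<2R\}$ and $\{\diam X>R\}$. For large $R$ the IMS error is at most $\varepsilon$, and $q\ge2\varepsilon$ on the second region. Hence
\begin{equation}\label{eq:comp}
q[\psi]\ge q[\chi\psi]-2\varepsilon\|\chi\psi\|^2
\end{equation}
with a Lipschitz function $\chi$ supported in $\{|t|\le R_1,\ \diam X\le2R\}$. This subset of $Q_I$ is bounded. By Rellich's theorem and the form bound on $V_-$, the right side of \eqref{eq:comp} is nonnegative on a subspace of finite codimension. The min-max principle gives the claim.
\end{proof}

\section{Absence of Binding in Obtuse Wedges}\label{sec:obtuse}

This section is devoted to Theorem \ref{thm:obtuse}. For large $\ell$ the potential is locally almost a function of one linear coordinate, and we first analyze the resulting flat models. They give a strictly positive contribution near the corner, up to an error that vanishes as $\ell\to\infty$. Lemma \ref{lem:hardy} then removes this error.

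Put $a_i=1/(2m_i)$. After multiplying the Hamiltonian and $U$ by a constant, we may assume $a_1+a_2=1$. Let $\beta=\max\{\sqrt{a_1},\sqrt{a_2}\}\in(0,1)$.

\subsection{The flat models}

For an open convex cone $K$ in a Euclidean space and a vector $b$ with $|b|<1$, define on $H^1(K\times\R)$ the form
\[
T_{K,b}[\varphi]=\int_{K\times\R}\Bigl(|\nabla_x\varphi|^2-2\re\,(b\cdot\nabla_x\bar\varphi)\,\partial_u\varphi+|\partial_u\varphi|^2+U(u)|\varphi|^2\Bigr)dx\,du .
\]
This is the form of $-\Delta+U$ in oblique coordinates. Let $\lambda_0<0$ be the ground state energy of $-\partial_u^2+U$ on $\R$, with real normalized ground state $\phi_0$. Then $T_{K,0}\ge\lambda_0$, and also $T_{K,b}\ge\lambda_0$ if $K$ is the whole space.

Let $T_*=T_{(0,\infty),\beta}$, with variables $(z,u)$, and let $\lambda_*$ be the bottom of its spectrum. We have
\[
(T_*-\lambda_0)[e^{-\gamma z}\phi_0]=\frac\gamma2,\qquad
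\lim_{\gamma\to0}(T_*-\lambda_0)[e^{-z}\phi_0',e^{-\gamma z}\phi_0]=\beta\|\phi_0'\|^2\ne0 .
\]
By the Schwarz inequality $T_*-\lambda_0$ cannot be nonnegative. Thus
\[
g_0:=\lambda_0-\lambda_*>0.
\]
On functions supported in $\{z>R\}$ or in $\{|u|>R\}$ with $R\ge1$, we have $T_*\ge\lambda_0$. By IMS localization and Rellich's theorem, the essential spectrum of $T_*$ lies in $[\lambda_0,\infty)$. Hence $\lambda_*$ is an isolated simple eigenvalue. Its normalized eigenfunction $\psi_*$ is positive, is smooth up to the boundary, and satisfies $(\partial_z-\beta\partial_u)\psi_*=0$ at $z=0$.

There is a $\sigma>0$ such that
\begin{equation}\label{eq:indep}
\psi_*(z,u)\text{ and }\psi_*(z+\sigma,u)\text{ are linearly independent on }(0,\infty)\times\R .
\end{equation}
Otherwise $\psi_*(z,u)=F(z)\phi(u)$ with $F(0)=1$. The boundary condition would then give $\beta\phi'=F'(0)\phi$, which is impossible for $0\neq\phi\in L^2(\R)$.

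\begin{lemma}\label{lem:model}
Let $b\in\overline K$ with $|b|\le\beta$, and put $A[\varphi]=T_{K,b}[\varphi]-\lambda_*\|\varphi\|^2$.
\begin{enumerate}
\item[(a)] We have $A[\varphi]\ge(1-|b|/\beta)\,g_0\|\varphi\|^2$.
\item[(b)] Let $K$ be a planar sector of opening $\theta\in(\pi/2,\pi)$. For every $R>0$ there is a $c_R>0$, independent of $b$, such that $A[\varphi]\ge c_R\int_{\{|x|<R\}}|\varphi|^2$. If $b$ is parallel to a side of $K$, then $A[\varphi]\ge c\|\varphi\|^2$ with $c>0$ independent of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $T_{K,b}$ is affine in $b$, and $T_{K,0}\ge\lambda_*+g_0$. By taking convex combinations, we may assume $|b|=\beta$.

Write $x=(s,z)$ with $z$ the coordinate along $b$. Since $b\in\overline K$, each nonempty slice of $K$ at fixed $s$ has the form $\{z>\tau(s)\}$ with $\tau(s)\ge-\infty$. Hence
\begin{equation}\label{eq:slice}
A[\varphi]=\int A_s[\varphi(s)]\,ds+\|\nabla_s\varphi\|^2,
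\end{equation}
where $A_s$ is a translate of $T_*-\lambda_*$ or its full-line version. In either case $A_s\ge0$, which proves (a).

For (b), let $\alpha_1,\alpha_2\ge0$ be the angles between $b$ and the two sides, so that $\alpha_1+\alpha_2=\theta$. Let $K_1=K\cap\{s>0\}$ and $K_2=K\cap\{s<0\}$. On $K_i$ we have $\tau(s)=|s|\cot\alpha_i$, and $K_i$ is empty if $\alpha_i=0$. Put $\psi_s(z,u)=\psi_*(z-\tau(s),u)$ and decompose
\[
\varphi(s)=f(s)\psi_s+w(s),\qquad w(s)\perp\psi_s .
\]
The spectral gap of $T_*$ gives $\|w(s)\|^2\le CA_s[\varphi(s)]$.

Assume $\alpha_1\notin\{0,\pi/2\}$ and let $\delta=\sigma|\tan\alpha_1|$. For $s>0$ and $s'=s+\delta$ we have $|\tau(s')-\tau(s)|=\sigma$. Let $S$ be the intersection of the two slices in the variables $(z,u)$. On $S$, the functions $\psi_s$ and $\psi_{s'}$ are translates of the two functions in \eqref{eq:indep}. Therefore
\[
|f(s)|^2\le C\|f(s)\psi_s-f(s')\psi_{s'}\|^2_{L^2(S)}
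\le C\Bigl(\|w(s)\|^2+\|w(s')\|^2+\delta\int_s^{s'}\|\partial_s\varphi(s'')\|^2ds''\Bigr).
\]
Integrating over $s>0$ and using \eqref{eq:slice}, we get $\int_{K_1\times\R}|\varphi|^2\le C(1+\delta^2)A[\varphi]$. The same argument applies to $K_2$, so in all cases
\begin{equation}\label{eq:half}
\cos^2\alpha_i\int_{K_i\times\R}|\varphi|^2\le CA[\varphi],\qquad i=1,2.
\end{equation}

Let $\epsilon=\frac12\min\{\theta-\pi/2,\pi-\theta\}>0$. If $|\alpha_i-\pi/2|\ge\epsilon$ for both $i$, then \eqref{eq:half} gives $A[\varphi]\ge c\|\varphi\|^2$. This includes the case $\{\alpha_1,\alpha_2\}=\{0,\theta\}$, in which $b$ is parallel to a side.

Otherwise we may assume $|\alpha_2-\pi/2|<\epsilon$, so that $\epsilon\le\alpha_1\le\pi/2-\epsilon$. Then \eqref{eq:half} controls $\varphi$ on $K_1$. Moreover $|\tau|<z_0$ on $[-R,1]$, with $z_0$ depending only on $R$ and $\theta$. The Poincar\'e inequality in $s$, on the subset $(-R,1)\times(z_0,\infty)$ of $K$, gives
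\[
\int_{\{-R<s<0,\ z>z_0\}}|\varphi|^2\le C_R\Bigl(\int_{K_1\times\R}|\varphi|^2+\|\partial_s\varphi\|^2\Bigr)\le C_RA[\varphi].
\]
For $-R<s<0$ we have $\|\one_{z>z_0}\psi_s\|\ge\|\one_{z>2z_0}\psi_*\|>0$, and hence
\[
|f(s)|^2\le C_R\bigl(\|\one_{z>z_0}\varphi(s)\|^2+\|w(s)\|^2\bigr).
\]
Integration over $s$ yields $\int_{\{-R<s<0\}}|\varphi|^2\le C_RA[\varphi]$, which completes the proof.
\end{proof}

\subsection{Reduction to the flat models}

Let $\Omega=\Omega_{\{1,2\}}$, and let $h$ be the form of \eqref{eq:H} on $\Omega^2$.

\begin{lemma}\label{lem:local}
For every $R>0$ there is a $c_R'>0$ such that, for all sufficiently large $\ell$,
\begin{equation}\label{eq:local}
h[\Psi]\ge(\lambda_*-C\ell^{-1/2})\|\Psi\|^2+c_R'\int_{\{|t|<R\}}|\Psi|^2 .
\end{equation}
Moreover, $E_\emptyset\to\lambda_0$ and $\limsup E_{\{1\}}\le\lambda_*$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $r=\ell^{1/4}\ge R$. By IMS localization, at the cost $Cr^{-2}=C\ell^{-1/2}$, we may assume that $\Psi$ is supported in a product $B_1\times B_2$ of balls of radius $r$, both meeting $\Omega$. If $V$ vanishes on $B_1\times B_2$, then $h[\Psi]\ge0$, which suffices. Assume that it does not.

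\emph{Step 1: Flattening.} Let $x_i^0$ be the center of $B_i$, and put
\[
I_i=\{j:|\nu_j\cdot x_i^0|\le2r\},\qquad y_i=x_i^0-\sum_{j\in I_i}(\nu_j\cdot x_i^0)\,e_j .
\]
Then $|y_i-x_i^0|\le Cr$ and $y_i\in\overline\Omega$, and $y_i$ lies on wall $j$ exactly when $j\in I_i$. For $j\notin I_i$ we have $\nu_j\cdot x>r$ on $B_i$. We can therefore extend $\Psi$ by zero to $\Omega_{I_1}\times\Omega_{I_2}$.

Let $\omega=(y_2-y_1)/|y_2-y_1|$ and $u=\omega\cdot(x_2-x_1)-\ell$. Since $|y_2-y_1|\ge\ell-Cr$, we have
\[
|V-U(u)|\le Cr^2/\ell=C\ell^{-1/2}\quad\text{on }B_1\times B_2.
\]
We may thus replace $V$ by $U(u)$.

Let $W\subset\R^{2d}$ be the span of the gradients of the functions $\nu_j\cdot x_i$ with $j\in I_i$, $i=1,2$. Then $\Omega_{I_1}\times\Omega_{I_2}=K\oplus W^\perp$ for a convex cone $K\subset W$. The vector $\nabla u$ has length $\sqrt{a_1+a_2}=1$. Let $-b$ be its orthogonal projection onto $W$. We have
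\begin{equation}\label{eq:signs}
\nu_j\cdot\omega\ge0\quad(j\in I_1),\qquad\nu_j\cdot\omega\le0\quad(j\in I_2),
\end{equation}
which means that $b\in\overline K$. If $P_i$ is the projection onto the span of $\{\nu_j:j\in I_i\}$, then
\[
|b|^2=a_1|P_1\omega|^2+a_2|P_2\omega|^2 .
\]
In Step 2 we will see that $|b|\le\beta$ in all cases. Take as coordinates $x\in K$, the variable $u$, and the directions orthogonal to $W$ and $\nabla u$. After dropping the kinetic energy in the last group of variables, we are left with the form $T_{K,b}$.

\emph{Step 2: The cases.} Up to exchanging the particles, there are three possibilities.

(i) $I_1\cup I_2\ne\{1,2\}$. Then $|t|>R$ on $B_1\times B_2$. If one of the $I_i$ is empty, then $|b|\le\beta$. Otherwise $I_1=I_2$, and $b=0$ by \eqref{eq:signs}. In both cases Lemma \ref{lem:model}(a) suffices.

(ii) $I_1=\{1\}$ and $I_2=\{2\}$. Put $v_1=\nu_1\cdot\omega\ge0$ and $v_2=-\nu_2\cdot\omega\ge0$. Computing the projection of $\omega$ onto the span of $\nu_1$ and $\nu_2$, and using $\cos\theta<0$, we find
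\[
1\ge\frac{v_1^2+v_2^2-2v_1v_2\cos\theta}{\sin^2\theta}\ge\frac{v_1^2+v_2^2}{\sin^2\theta}.
\]
Hence $|b|\le\beta\sin\theta$, and Lemma \ref{lem:model}(a) gives $T_{K,b}\ge\lambda_*+(1-\sin\theta)g_0$.

(iii) $I_1=\{1,2\}$. By \eqref{eq:signs}, $\nu_j\cdot\omega=0$ for $j\in I_2$, so $P_2\omega=0$ and $|b|\le\beta$. The cone $K$ is the product of a sector of opening $\theta$, belonging to particle $1$, and a cone belonging to particle $2$. The vector $b$ lies in the closure of the sector. If $I_2=\emptyset$, then $|t|<R$ implies $|x|<CR$ on $B_1\times B_2$, and the first bound of Lemma \ref{lem:model}(b) applies. If $I_2\neq\emptyset$, then $b$ is parallel to a side of the sector. In this case we drop the derivatives in the second factor of $K$ and use the second bound. This proves \eqref{eq:local}.

\emph{Step 3: The thresholds.} Without walls, Step 1 gives $E_\emptyset\ge\lambda_0-C\ell^{-1/2}$. For the upper bounds, label the particles so that $a_1=\beta^2$. Take trial functions $\varphi(x_1,x_2-\ell\nu_1)$ on $\Omega_{\{1\}}^2$, where $\varphi\in H^1(\Omega_{\{1\}}\times\R^d)$ has bounded support. As $\ell\to\infty$, their energy tends to that of $\varphi$ in the potential $U(\nu_1\cdot(x_2-x_1))$. This limiting form is $T_*$ plus free kinetic energy in the remaining directions, so its infimum is $\lambda_*$. Hence $\limsup E_{\{1\}}\le\lambda_*$. The same argument without the wall gives $\limsup E_\emptyset\le\lambda_0$.
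\end{proof}

\subsection{Proof of Theorem \ref{thm:obtuse}}

Since $V_{12}$ is radial, $\lambda:=E_{\{1\}}=E_{\{2\}}$. Put $q=h-\lambda$. By Lemma \ref{lem:local}, we have $\lambda+g_0/2\le E_\emptyset<0$ for large $\ell$. Lemma \ref{lem:hardy} thus applies with $c_0$ and $R_0$ independent of $\ell$.

Localize into $\{|t|<2R_0\}$ and $\{|t|>R_0\}$, and use $q\ge-\|U\|_\infty$ in the first region. This gives
\[
q[\Psi]\ge c_0\int\rho|\Psi|^2-C\int_{\{|t|<2R_0\}}|\Psi|^2
\]
with $C$ independent of $\ell$. On the other hand, Lemma \ref{lem:local} gives
\[
q[\Psi]\ge c'_{2R_0}\int_{\{|t|<2R_0\}}|\Psi|^2-\delta_\ell\|\Psi\|^2,\qquad 0\le\delta_\ell\to0 .
\]
A convex combination of the two inequalities yields
\begin{equation}\label{eq:almost}
q[\Psi]\ge c_1\int\rho|\Psi|^2-\delta_\ell\|\Psi\|^2,
\end{equation}
where $0<c_1\le c_0$ is independent of $\ell$.

Now choose the partition \eqref{eq:log} with $\varepsilon=c_1/3$. This fixes $R_1$ independently of $\ell$. For large $\ell$ we have $\delta_\ell\le c_1\rho/3$ on $\{|t|\le R_1\}$. Applying \eqref{eq:almost} to $\chi_0\Psi$ and Lemma \ref{lem:hardy} to $\chi_1\Psi$, we conclude that
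\[
q[\Psi]\ge\frac{c_1}3\int\rho|\Psi|^2 .
\]
Thus $H_{\{1,2\}}\ge\lambda+c_1\rho/3$. There is no spectrum below $\lambda$, and $\lambda$ is not an eigenvalue. By Proposition \ref{prop:ess}, the spectrum is $[\lambda,\infty)$. \qed

\appendix
\section{Appendix}

\subsection{Atoms and ions}\label{app:atoms}

We prove Corollary \ref{cor}(b) by adapting Zhislin's argument \cite{Z}. Let $x_0$ be the position of the nucleus. Write $E(n)$ and $\Sigma(n)$ for $E_I$ and $\Sigma_I$ with $n$ electrons, and put $E(0)=0$.

First, $\Sigma(n)\ge E(n-1)$. To see this, construct a partition $\chi_1,\dots,\chi_n$ as in the proof of Lemma \ref{lem:hardy}, with $(|x_i-x_0|)_{i=1}^n$ in place of $t$ and $n$ in place of $k$. The function $\chi_i$ is symmetric in the electrons other than $i$, and $|x_i-x_0|\ge c\diam X$ on its support. On $\{\diam X\ge R\}$ the IMS error is $O(R^{-2})$, and the attraction of electron $i$ is $O(R^{-1})$. Dropping the kinetic and repulsive energy of that electron gives the claim.

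By Theorem \ref{thm:main}, it remains to show $E(n)<E(n-1)$. For $n=1$ this follows from \eqref{eq:mono}, since hydrogenic atoms have negative energy. For $2\le n<Z+1$ we may assume by induction that the ion with $n-1$ electrons has a normalized ground state $\psi$.

Let $z$ be the $L_I$-component of the center of mass of this ion, and put $\xi_i=x_i-z$ for $i<n$ and $x=x_n-z$. Let $\chi$ be a symmetric cutoff function that equals $1$ near $0$ and is supported in $\{\max_i|\xi_i|<1/10\}$. Let $\phi\in C_c^\infty(\Omega_I\cap\{1<|x|<2\})$ be normalized, and consider
\[
\chi(\xi/R)\,\psi(\xi)\,R^{-3/2}\phi(x/R),
\]
with any spin state for the last electron. The cutoff and the kinetic energy in $x$ each cost $O(R^{-2})$. By dominated convergence, the Rayleigh quotient is
\[
E(n-1)-\frac{Z-n+1}{R}\int\frac{|\phi(x)|^2}{|x|}\,dx+o(R^{-1}),
\]
which is less than $E(n-1)$ for large $R$. On the support of the trial function, electron $n$ is strictly the farthest from the nucleus. The $n$ terms arising from antisymmetrization therefore have disjoint supports, and the Rayleigh quotient is unchanged. \qed

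\subsection{A three-particle bound state that does not stick to the wall}\label{app:three}

Let $d=k=1$, and take three distinguishable particles of mass $1/2$. Let $V_{12}\in C_c^\infty(\R)$ be nonpositive and nonzero, let $V_{23}=0$, and let particles $1$ and $3$ interact through $v(x_3-x_1)$, where
\[
v=\one_{(-1,1)}-\varepsilon\one_{(-R,-1)} .
\]
Denote by $E'_1<E'_0<0$ the ground state energies of the pair $(1,2)$ on the half-line and on the line. We show that, for small $\varepsilon$ and then large $R$, the operator $H_\emptyset$ has an isolated ground state while $H_{\{1\}}$ has no ground state.

On the line, multiply the real ground state of the pair by $f(x_3-x_1)$, where $f$ is real, normalized and supported in $(-R,-1)$. The energy is $E_0'+2\|f'\|^2-\varepsilon$, which can be made smaller than $E_0'$ for large $R$. If $\diam X$ is large, one of the two potentials vanishes. IMS localization therefore gives $\Sigma_\emptyset\ge\min\{E_0',-\varepsilon\}=E_0'$ for $\varepsilon<|E_0'|$. Hence $E_\emptyset<\Sigma_\emptyset$.

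On the half-line, let $p\ge0$ be the energy form of the pair minus $E'_1$. Its ground state is isolated, simple and positive, and it decays exponentially \cite[Section 3 and Appendix B]{RS}. Decompose $\varphi(x_1,x_2)$ into a multiple of this ground state and an orthogonal remainder. For all $x_3>0$ this gives
\[
p[\varphi]+\|\one_{x_1<1}\varphi\|^2\ge c\|\varphi\|^2,\qquad
\|\one_{x_1>x_3+1}\varphi\|^2\le Cp[\varphi]+\frac{C\|\varphi\|^2}{(1+x_3)^2}.
\]
We also have $v(x_3-x_1)\ge\one_{x_3<1}\one_{x_1<1}-\varepsilon\one_{x_1>x_3+1}$, and Hardy's inequality in the form
\[
\int_0^\infty\frac{|f|^2}{(1+x)^2}\,dx\le C\Bigl(\int_0^\infty|f'|^2\,dx+\int_0^1|f|^2\,dx\Bigr).
\]
Combining these estimates, we obtain
\[
h_{\{1\}}[\Psi]-E_1'\|\Psi\|^2\ge\Bigl(\frac12-C\varepsilon\Bigr)\int_0^\infty p[\Psi(\cdot,x_3)]\,dx_3+(c-C\varepsilon)\int\frac{|\Psi|^2}{(1+x_3)^2},
\]
with constants independent of $R$. For small $\varepsilon$ the right side is positive for every $\Psi\ne0$. Sending particle $3$ to infinity shows that $E_{\{1\}}\le E_1'$. Thus $E_{\{1\}}=E_1'$, and this energy is not an eigenvalue.

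\end{document}
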